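\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Green's theorem for minimal Zoll families]{GREEN'S THEOREM FOR MINIMAL ZOLL FAMILIES IN NONNEGATIVE RICCI CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

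\begin{abstract}
Green proved that a Zoll metric on $\RP^2$ has constant curvature. For Zoll families of minimal hypersurfaces, the corresponding statement in the round conformal class was known only in an unspecified neighborhood of the round metric. We prove it in dimension three for every metric of nonnegative Ricci curvature, and also in the conformal class of each homogeneous metric. The main step is an energy identity on the frame bundle. It shows that Funk's theorem holds for every Zoll family in an antipodally symmetric three-sphere of nonnegative Ricci curvature: integration over the minimal spheres is an isomorphism on even functions. We deduce that each such metric is isolated, up to scale, among the even metrics of its conformal class that carry a Zoll family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The two-sphere carries many metrics whose geodesics are all simple, closed and of one length. The first non-round ones are due to Zoll~\cite{Zoll}, and Guillemin~\cite{Gui76} showed that they branch off from the round metric $\can$ in the direction of every odd function. None of the non-round ones descends to the projective plane. Infinitesimally, this is Funk's theorem~\cite{Funk} that an even function is determined by its integrals over great circles. Globally, it is the theorem of Green~\cite{Green}, proved again by LeBrun and Mason~\cite{LM}: if $\rho$ is even and $e^{2\rho}\can$ is Zoll, then $\rho$ is constant.

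Ambrozio, Marques, and Neves~\cite{AMN} replaced geodesics by minimal hypersurfaces. A \emph{Zoll family} in $(\Sph^n,g)$ is a smooth family $\{\Sigma_\sigma\}_{\sigma\in\RP^n}$ of embedded minimal hyperspheres such that every hyperplane $\pi\subset T_x\Sph^n$ is tangent to exactly one $\Sigma_\sigma$, with $\sigma$ depending smoothly on $(x,\pi)$. We write $g\in\cZ$ when such a family exists. A function or a metric is \emph{even} if it is invariant under the antipodal map.

Guillemin's theorem extends to this setting in all dimensions~\cite{AMN}. Green's theorem cannot extend word for word. Every left-invariant metric on $\Sph^3$ is even and belongs to $\cZ$, and Ambrozio and Guajardo~\cite{AG} deformed the round $\RP^n$ within $\cZ$ in every transverse-traceless direction. What may survive is rigidity in the conformal class. The following question is recorded as open in the introduction of~\cite{AG}.

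\begin{question}
Let $n\geq3$. If $\rho$ is even and $e^{2\rho}\can\in\cZ$, must $\rho$ be constant?
\end{question}

The known results are perturbative. The answer is affirmative for $\rho$ near zero in the smooth topology when $n=3$~\cite[Theorem~B]{AMN}. Junior and Miranda~\cite[Theorem~B]{JM} proved the same for $n\geq4$ when the hyperspheres have the area of a round equator, along with a version for constant mean curvature. Both proofs compare the Zoll family with the equators, and neither specifies the neighborhood. Our main result requires no closeness to the round metric.

\begin{mainthm}\label{thmA}
Let $\rho$ be a smooth even function on $\Sph^3$. If $e^{2\rho}\can$ belongs to $\cZ$ and has nonnegative Ricci curvature, then $\rho$ is constant. The same holds with $\can$ replaced by any left-invariant metric on $\Sph^3=\mathrm{SU}(2)$.
\end{mainthm}

Every surface is locally conformally flat, so the next statement is a direct counterpart of Green's theorem.

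\begin{maincor}
A locally conformally flat metric on $\RP^3$ with nonnegative Ricci curvature and a Zoll family of minimal projective planes has constant sectional curvature.
\end{maincor}

The classical arguments do not seem to apply here. Green's proof uses that the length of the geodesics determines the area of a Zoll surface. The area of the members of a Zoll family does not determine the volume, even among homogeneous metrics~\cite{AM}. Moreover, the Liouville measure is in general not invariant along the family.

Our method also shows that the local rigidity theorem of~\cite{AMN} is not tied to the round metric or to any continuous symmetry.

\begin{mainthm}\label{thmB}
Let $g\in\cZ$ be an even metric on $\Sph^3$ with nonnegative Ricci curvature. There is a neighborhood $\mathscr V$ of zero in $C^\infty(\Sph^3)$ such that, if $\rho\in\mathscr V$ is even and $e^{2\rho}g\in\cZ$, then $\rho$ is constant.
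\end{mainthm}

Both theorems rest on a linear result. The \emph{Funk transform} of a metric $g\in\cZ$ on $\Sph^3$ is
$$
\cF_g:C^\infty(\Sph^3)\longrightarrow C^\infty(\RP^3),
\qquad
\cF_g(f)(\sigma)=\int_{\Sigma_\sigma}f\,dA_g .
$$

\begin{mainthm}\label{thmC}
Let $g\in\cZ$ be a metric on $\Sph^3$ with nonnegative Ricci curvature.
\begin{enumerate}
\item The transform $\cF_g$ is surjective.
\item If $g$ is even, the kernel of $\cF_g$ is the space of odd functions. Hence $\cF_g$ maps the even functions isomorphically onto $C^\infty(\RP^3)$.
\end{enumerate}
\end{mainthm}

Near the round metric, surjectivity is obtained in~\cite{AMN} by perturbation, and it is the key to the deformation theorem proved there. Related transforms over minimal surfaces with boundary have been studied microlocally. Busch, Liimatainen, Salo, and Tzou~\cite{BLST} treat them as double fibration transforms in the analytic category. Alvarez, Lefeuvre, Lowe, and Smith~\cite{ALLS} show that, on suitable three-balls, the kernel is finite dimensional and is trivial for an open and dense set of metrics. Some structure is needed to exclude a kernel, since even a positive weight can create one for the Radon transform~\cite{Boman,GN}.

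We obtain Theorem~\ref{thmC} from an exact energy identity, Proposition~\ref{prop:energy}. It plays the part that the identities of Mukhometov~\cite{Muk}, Guillemin--Kazhdan~\cite{GK}, and Pestov--Sharafutdinov~\cite{PS} play for geodesics. The unit tangent bundle is fibered by two-spheres in two ways: by the spheres of directions, and by the lifts of the minimal surfaces. On each fibration we use the $L^2$ identity for the Cauchy--Riemann operator that underlies H\"ormander's estimate~\cite{Hor}. The two operators do not commute, and their commutator contains the second fundamental form of the family and one of its derivatives, which we cannot bound. The point of the proof is that the non-invariance of the Liouville measure contributes a positive term that absorbs this commutator exactly. Only the Ricci curvature is left over.

We do not settle the Question in full. We do not know whether the curvature hypothesis can be dropped, and our identity is specific to dimension three.

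\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation, derives the structure equations of a Zoll family, and shows that the members of the family of an even metric are antipodally symmetric. In Section~\ref{sec:rigidity} we deduce Theorems~\ref{thmA} and~\ref{thmB} from Theorem~\ref{thmC}. Section~\ref{sec:funk} contains the energy identity and the proof of Theorem~\ref{thmC}. Appendix~\ref{app} describes the Jacobi fields of the family, which are needed only for Theorem~\ref{thmB}.

\section{The geometry of a Zoll family}\label{sec:prelim}

Throughout this section $g\in\cZ$ is a metric on $\Sph^3$. No curvature assumption is made.

\subsection{Notation}

Let $U$ be the unit tangent bundle of $g$, with points $(x,\nu)$ and fibers $U_x$. We denote by $X$ the geodesic vector field, by $\theta$ the contact form and by $d\mu$ the Liouville measure. The involution $\iota(x,\nu)=(x,-\nu)$ preserves $d\mu$ and changes the signs of $X$ and $\theta$.

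Each $\Sigma_\sigma$, together with either of its unit normals, lifts to a sphere in $U$. We call these spheres \emph{leaves}. By the definition of a Zoll family they are the fibers of a smooth bundle
$$
p:U\longrightarrow\cP,
$$
where $\cP$ is a double cover of $\RP^3$ whose deck transformation is induced by $\iota$. Since $U$ is connected, $\cP$ is a three-sphere. We write $\Sigma_y=p^{-1}(y)$ and give $\Sigma_y$ the metric of the underlying minimal surface. Functions on $\Sph^3$, $\cP$ or $\RP^3$ are regarded as functions on $U$.

Fix a smooth positive density on $\RP^3$ and let $dy$ be its lift to $\cP$. There is a unique smooth function $D>0$ on $U$ such that
\begin{equation}\label{eq:D}
\int_U u\,d\mu=\int_{\cP}\Big(\int_{\Sigma_y}u\,D\,dA_g\Big)dy
\qquad\text{for all }u\in C^\infty(U).
\end{equation}
It satisfies $D\circ\iota=D$.

We will solve Poisson equations along both fibrations. If $u\in C^\infty(U)$ has integral zero on every leaf, there is a unique $v$ with integral zero on every leaf whose leafwise Laplacian is $u$. By elliptic regularity with parameters, $v\in C^\infty(U)$. The same holds for the round spheres $U_x$.

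\subsection{Structure equations}

Let $\Fr$ be the bundle of positive orthonormal frames $(x;e_1,e_2,\nu)$, a circle bundle over $U$. Let $H_1,H_2,X$ be the horizontal fields that move the frame by parallel transport in the directions $e_1,e_2,\nu$. For $i=1,2$, let $V_i$ generate the rotation $\dot\nu=e_i$, $\dot e_i=-\nu$, and let $W$ generate the rotation $\dot e_1=e_2$, $\dot e_2=-e_1$. These six fields preserve the measure on $\Fr$ given by $d\mu$ and the uniform probability measure on the circles. All unlabelled integrals, and the norm $\|\cdot\|$ of $L^2$, refer to this measure.

We extend all tensors complex linearly and set
$$
m=\frac{e_1-ie_2}{\sqrt2},\qquad
H=\frac{H_1-iH_2}{\sqrt2},\qquad
V=\frac{V_1-iV_2}{\sqrt2},\qquad
J=-iW .
$$
The vertical fields act on the frame by
\begin{equation}\label{eq:action}
\begin{gathered}
V\nu=m,\qquad Vm=0,\qquad V\bar m=-\nu,\\
J\nu=0,\qquad Jm=m,\qquad J\bar m=-\bar m .
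\end{gathered}
\end{equation}
A complex function $u$ on $\Fr$ has \emph{spin} $\ell$ if $Ju=\ell u$. Functions of spin zero are functions on $U$. The fields $H,V$ raise the spin by one, and $\bar H,\bar V$ lower it by one.

Let $k$ be the sectional curvature of $\nu^\perp$ and let $r=\Ric(m,\nu)$. The standard bracket relations on the frame bundle~\cite[Chapter~III]{KN} give
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[V,\bar V]=-J,\qquad [V,H]=0,\qquad [\bar V,H]=-X,\\
{}[H,\bar H]=-\bar r\,V+r\,\bar V-kJ .
\end{gathered}
\end{equation}
For the last one, recall that $-[H,\bar H]$ is the vertical field that acts on the frame by the endomorphism $R(m,\bar m)$. We have $R(m,\bar m)\nu=\bar r\,m-r\,\bar m$ and $g(R(m,\bar m)m,\bar m)=k$, and it remains to compare with~\eqref{eq:action}. The relation $[V,H]=0$ is the integrability of LeBrun's twistor CR structure~\cite{LeBrun}.

Now we bring in the Zoll family. At a frame $(x;e_1,e_2,\nu)$, extend $\nu$ as the unit normal of the member of the family tangent to $\nu^\perp$, and put
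$$
A=g(\nabla_m\nu,m).
$$
This is a smooth function of spin two, the Hopf differential of the family. Minimality means that $\nabla_m\nu=A\,\bar m$. Hence the field
$$
E=H+A\bar V
$$
is tangent to the preimage in $\Fr$ of each leaf. This preimage is the oriented frame bundle of the leaf. Along $E$ the covariant derivatives of $m$ and $\bar m$ are normal, so $E$ is the horizontal lift of $m$ for the induced connection. In particular, on functions of spin zero, $2E\bar E$ is the Laplacian of the leaves. Likewise $2V\bar V$ is the Laplacian of the spheres $U_x$.

Finally, set
$$
b=\bar VA,\qquad c=VA,\qquad K=k-|A|^2 .
$$
The function $K$ is the Gaussian curvature of the leaves.

\begin{lem}\label{lem:structure}
The following identities hold on $\Fr$.
\begin{itemize}
\item[$i)$] $\bar EA=r$ and $[E,\bar E]=-KJ$.
\item[$ii)$] $[V,E]=c\,\bar V-AJ$ and $(E+b)\bar V=\bar VE+X$.
\item[$iii)$] $b=E\log D$, and $\int(Eu)\,v=-\int u\,(E+b)v$ for all smooth $u,v$.
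\item[$iv)$] $K-\bar Eb=|c|^2+|A|^2+\frac12\Ric(\nu,\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
Expanding with~\eqref{eq:brackets}, we find
$$
[E,\bar E]=(E\bar A-\bar r)V-(\bar EA-r)\bar V-(k-|A|^2)J .
$$
The bracket is tangent to the frame bundles of the leaves, so it is a combination of $E,\bar E,J$. It is also vertical, so it is a multiple of $J$. This proves $i)$.

Next, $[V,E]=(VA)\bar V+A[V,\bar V]$ and $[\bar V,E]=-X+(\bar VA)\bar V$, which is $ii)$.

Since $H$ and $\bar V$ are divergence free, the divergence of $E$ is $\bar VA=b$. This gives the integration by parts formula. On the other hand, a horizontal field on the frame bundle of a surface preserves the natural measure of that bundle. By~\eqref{eq:D}, $E$ is therefore divergence free for $D^{-1}d\mu$, and so $b=E\log D$.

For $iv)$, apply $\bar V$ to the Codazzi equation $\bar EA=r$. We have $[\bar V,\bar E]=\bar c\,V+\bar AJ$ and $JA=2A$, whence
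$$
\bar Vr=\bar Eb+|c|^2+2|A|^2 .
$$
By~\eqref{eq:action},
$$
\bar Vr=-\Ric(\nu,\nu)+\Ric(m,\bar m)=k-\tfrac12\Ric(\nu,\nu).
$$
Since $K=k-|A|^2$, the two expressions give $iv)$.
\end{proof}

\subsection{Antipodal symmetry}

The form $\theta$ vanishes on the leaves. For $z\in\Sigma_y$, it therefore descends to a nonzero covector $\mathbf u(z)\in T_y^*\cP$. The normal speed of the family in a direction $\zeta\in T_y\cP$ is the function $u_\zeta=\langle\mathbf u,\zeta\rangle$ on $\Sigma_y$. The next lemma can also be found in~\cite[Section~2]{Martins}.

\begin{lem}\label{lem:rays}
The map $z\mapsto\mathbb R_+\mathbf u(z)$ is a diffeomorphism from $\Sigma_y$ onto the sphere of rays of $T_y^*\cP$.
\end{lem}

\begin{proof}
Choose a metric on $\cP$. The map $\mathbf u/|\mathbf u|$ from $U$ to the unit cotangent bundle of $\cP$ pulls the tautological contact form back to the contact form $\theta/|\mathbf u|$. It thus pulls a volume form back to a volume form, and is a local diffeomorphism. Its restriction to $\Sigma_y$ is then a covering map between two-spheres.
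\end{proof}

We will use the uniqueness theorem of G\'alvez and Mira~\cite[Theorem~2.4]{GM} in the following form: \emph{if $g\in\cZ$ is a metric on $\Sph^3$, then every embedded minimal two-sphere of $(\Sph^3,g)$ is a member of the Zoll family.} Let $\tau$ be the antipodal map of $\Sph^3$.

\begin{prop}\label{prop:antipodal}
If $g$ is even, the involution $T=\iota\circ d\tau$ of $U$ maps every leaf isometrically to itself. Moreover, $T_*X=-X$ and $D\circ T=D$.
\end{prop}

\begin{proof}
By the theorem of G\'alvez and Mira, $\tau$ permutes the members of the family. So $d\tau$ and $\iota$ induce an action of $\mathbb Z_2\times\mathbb Z_2$ on the three-sphere $\cP$. This group cannot act freely on a sphere~\cite{Smith}, and $\iota$ has no fixed point in $\cP$. Hence some member $\Sigma$ of the family satisfies $\tau(\Sigma)=\Sigma$. Having no fixed point, $\tau$ reverses the orientation of $\Sigma$. It preserves that of $\Sph^3$, so it reverses the normal of $\Sigma$. Thus the involution $\hat T$ of $\cP$ induced by $T$ has a fixed point $y$.

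Let $L$ be the transpose of $d\hat T_y$. Since $T^*\theta=-\theta$ and $L^2=\mathrm{id}$, we have $\mathbf u(Tz)=-L\mathbf u(z)$ for $z\in\Sigma_y$. Suppose that $L$ has the eigenvalue $-1$. By Lemma~\ref{lem:rays} some $\mathbf u(z)$ is an eigenvector for it. Then $\mathbf u(Tz)=\mathbf u(z)$, so $Tz=z$, which is impossible. Therefore $d\hat T_y=\mathrm{id}$. As $\hat T$ preserves some Riemannian metric on the connected manifold $\cP$, it is the identity.

The map $T$ acts on each leaf by the isometry $\tau$. It reverses $X$ and preserves $d\mu$, and so it preserves $D$ by~\eqref{eq:D}.
\end{proof}

\section{The conformal rigidity of even metrics}\label{sec:rigidity}

In Section~\ref{sub:main} we prove Theorems~\ref{thmA} and~\ref{thmB}, assuming Theorem~\ref{thmC} and a quadratic estimate. That estimate is proved in Section~\ref{sub:nonlinear}.

\subsection{Motivation and main arguments}\label{sub:main}

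\subsubsection{The global rigidity}
The perturbative proofs apply the Funk transform of $\can$ to $\rho$ and estimate an error term. We work instead with the Funk transform of the unknown metric $g=e^{2\rho}\can$. Rotating $\rho$ gives a path of metrics in $\cZ$ that are conformal to $g$ and whose minimal spheres have the same area. The velocity of this path lies in the kernel of $\cF_g$, with no error. Injectivity will then force $\rho$ to be rotation invariant. In general the argument reads as follows.

\begin{prop}\label{prop:killing}
Let $g\in\cZ$ be an even metric on $\Sph^3$ with nonnegative Ricci curvature. Every conformal Killing field $Z$ of $g$ with $\tau_*Z=Z$ is a Killing field.
\end{prop}

\begin{proof}
Write $\mathcal L_Zg=2fg$. The function $f$ is even, and $\operatorname{div}_\Sigma Z=2f$ along any surface $\Sigma$. Since $\Sigma_\sigma$ is closed and minimal, the first variation formula gives
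$$
2\,\cF_g(f)(\sigma)=\int_{\Sigma_\sigma}\operatorname{div}_{\Sigma_\sigma}Z\,dA_g=0
\qquad\text{for all }\sigma\in\RP^3 .
$$
By Theorem~\ref{thmC}, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\bar g$ be a left-invariant metric on $\mathrm{SU}(2)$, for instance $\can$, and let $g=e^{2\rho}\bar g$. The antipodal map is multiplication by the central element $-1$. Hence $\bar g$ and $g$ are even, and every right-invariant field $Z$ satisfies $\tau_*Z=Z$. Such a field is Killing for $\bar g$, so $\mathcal L_Zg=2Z(\rho)\,g$. Proposition~\ref{prop:killing} gives $Z(\rho)=0$. The right-invariant fields span every tangent space, and thus $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of the Corollary]
Lift the metric to the universal cover. The projective planes lift to a Zoll family of minimal spheres. By Kuiper's theorem~\cite{Kuiper}, a closed simply connected locally conformally flat manifold is conformally diffeomorphic to the round sphere. The deck transformation then becomes a M\"obius involution without fixed points. It is conjugate in the M\"obius group to an element of $\mathrm O(4)$, which must be $-\mathrm{id}$. So the lifted metric is isometric to $e^{2\rho}\can$ with $\rho$ even, and Theorem~\ref{thmA} applies.
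\end{proof}

\begin{rmk}
Theorem~\ref{thmA} contains~\cite[Theorem~B]{AMN}, with an explicit neighborhood in the $C^2$ topology. Taking derivatives with respect to $\can$, the Ricci tensor of $e^{2\rho}\can$ is
$$
(2-\Delta\rho-|d\rho|^2)\,\can-\nabla^2\rho+d\rho\otimes d\rho .
$$
Suppose that $\rho$ is even and that the eigenvalues of $\nabla^2\rho$ lie in $[-\frac25,\frac25]$. Every point is within distance $\pi/2$ of a critical point of $\rho$, so $|d\rho|^2\leq\pi^2/25<2/5$. The Ricci curvature is therefore positive.
\end{rmk}

\subsubsection{The local rigidity}
When the conformal class has no symmetry, we combine Theorem~\ref{thmC} with the interpolation argument of Kiyohara~\cite{Kiyohara}, as is done for the round metric in~\cite{AMN,JM}. The non-linear input is the following estimate.

\begin{prop}\label{prop:quadratic}
Let $g\in\cZ$ be a metric on $\Sph^3$ and let $j\geq1$. There are an integer $N$ and constants $C,\varepsilon>0$ with the following property. If $\rho\in C^\infty(\Sph^3)$ satisfies $\|\rho\|_{C^N}<\varepsilon$ and $e^{2\rho}g\in\cZ$, then for some constant $\lambda$,
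$$
\|\cF_g(\rho-\lambda)\|_{C^j}\leq C\|\rho\|_{C^N}^2 .
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmC} and the open mapping theorem for Fr\'echet spaces, there are $j\geq1$ and $C>0$ such that $\|f\|_{C^0}\leq C\|\cF_g(f)\|_{C^j}$ for all even $f$. Take $N$ as in Proposition~\ref{prop:quadratic}.

Let $\rho$ be even and small, with $e^{2\rho}g\in\cZ$. Since $\cZ$ is invariant under scaling, we may assume that $\rho$ has mean zero. Then $|\lambda|\leq\|\rho-\lambda\|_{C^0}$ for every constant $\lambda$. With $\lambda$ given by the proposition, the interpolation inequality for $C^N$ norms yields
$$
\|\rho\|_{C^0}\leq2\|\rho-\lambda\|_{C^0}\leq C'\|\rho\|_{C^N}^2\leq C''\|\rho\|_{C^0}\|\rho\|_{C^{2N}} .
$$
If $C''\|\rho\|_{C^{2N}}<1$, this forces $\rho=0$.
\end{proof}

\subsection{The non-linear bound}\label{sub:nonlinear}

By Lemma~\ref{lem:nullity}, every Jacobi field of $\Sigma_y$ is tangent to the family. So $\{\Sigma_y\}_{y\in\cP}$ is a nondegenerate critical manifold of the area functional, and White's perturbation theorem~\cite[Theorem~3.2]{White} applies to it. We use it in the following form; compare~\cite[Section~2.3]{JM}.

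Given $j$, there are an integer $N$, a neighborhood $\mathscr W$ of zero in $C^N(\Sph^3)$, and an open neighborhood $\mathcal U$ of the family in the space of cooriented embedded $C^{2,\alpha}$ spheres, with these properties.
\begin{enumerate}
\item For $\rho\in\mathscr W$ there is a topological embedding $y\mapsto\Sigma_y(\rho)$ of $\cP$ into $\mathcal U$. The surface $\Sigma_y(\rho)$ is a normal graph over $\Sigma_y$ that depends differentiably on $\rho$, and $\Sigma_y(0)=\Sigma_y$.
\item The function $\mathcal A(\rho,y)=\mathrm{area}_{e^{2\rho}g}(\Sigma_y(\rho))$ is of class $C^{j+2}$ on $\mathscr W\times\cP$.
\item The elements of $\mathcal U$ that are minimal for $e^{2\rho}g$ are exactly the $\Sigma_y(\rho)$ for which $y$ is a critical point of $\mathcal A(\rho,\cdot)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Let $\rho\in\mathscr W$ be smooth with $e^{2\rho}g\in\cZ$. We first show, following~\cite{AMN,JM}, that $\mathcal A(\rho,\cdot)$ is constant. Its critical set is closed and nonempty. If $y$ is critical, then $\Sigma_y(\rho)$ belongs to the Zoll family of $e^{2\rho}g$ by the theorem of G\'alvez and Mira. The nearby members of that family lie in $\mathcal U$, so they have the form $\Sigma_{y'}(\rho)$ with $y'$ critical. The point $y'$ depends continuously and injectively on three parameters. By invariance of domain the critical set is open, and hence it is all of $\cP$.

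The function $\mathcal A(0,\cdot)=\cF_g(1)$ is a positive constant. Since $\Sigma_y$ is minimal for $g$, the derivative of $\mathcal A(\cdot,y)$ at zero is $f\mapsto2\cF_g(f)(y)$. The derivatives of $\mathcal A$ of order at most $j+2$ are bounded near the compact set $\{0\}\times\cP$. Taylor's formula therefore gives
$$
\big\|\mathcal A(\rho,\cdot)-\mathcal A(0,\cdot)-2\cF_g(\rho)\big\|_{C^j}\leq C\|\rho\|_{C^N}^2
$$
for $\|\rho\|_{C^N}$ small. It remains to choose $\lambda$ so that $2\cF_g(\lambda)$ equals the constant $\mathcal A(\rho,\cdot)-\mathcal A(0,\cdot)$.
\end{proof}

\section{The Funk transform}\label{sec:funk}

We now prove Theorem~\ref{thmC}, in the notation of Section~\ref{sec:prelim}.

\subsection{The energy identity}

\begin{prop}\label{prop:energy}
Let $g\in\cZ$ be any metric on $\Sph^3$. For all smooth functions $a,\gamma$ of spin $-1$,
\begin{equation}\label{eq:energy}
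\begin{aligned}
&\big\|Va-\overline{(E+b)\gamma}\big\|^2+2\re\int(Ea)(V\gamma)\\
&\qquad=\big\|\bar Va-\overline{c\gamma}\big\|^2+\big\|a-\overline{A\gamma}\big\|^2+\|\bar E\gamma\|^2+\frac12\int\Ric(\nu,\nu)|\gamma|^2 .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put $s=Va$ and $t=(E+b)\gamma$. The field $V$ is divergence free and $[V,\bar V]a=a$. Hence
\begin{equation}\label{eq:fiber}
\|s\|^2=-\int(\bar VVa)\,\bar a=\|\bar Va\|^2+\|a\|^2 .
\end{equation}
By item $iii)$ of Lemma~\ref{lem:structure} and its conjugate,
$$
\|t\|^2=-\int\big(\bar E(E+b)\gamma\big)\bar\gamma,
\qquad
\|\bar E\gamma\|^2=-\int\big((E+b)\bar E\gamma\big)\bar\gamma .
$$
By item $i)$, we have $[E+b,\bar E]\gamma=(K-\bar Eb)\gamma$. Subtracting and using item $iv)$, we get
\begin{equation}\label{eq:leaf}
\|t\|^2=\|\bar E\gamma\|^2+\|c\gamma\|^2+\|A\gamma\|^2+\frac12\int\Ric(\nu,\nu)|\gamma|^2 .
\end{equation}
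By item $ii)$, $VEa=Es+c\,\bar Va+Aa$. Multiply this by $\gamma$ and integrate by parts to obtain
\begin{equation}\label{eq:mixed}
\int st-\int(Ea)(V\gamma)=\int(c\,\bar Va+Aa)\,\gamma .
\end{equation}
Since $\|s-\bar t\|^2=\|s\|^2+\|t\|^2-2\re\int st$, equation~\eqref{eq:mixed} shows that the left-hand side of~\eqref{eq:energy} equals
$$
\|s\|^2+\|t\|^2-2\re\int(\bar Va)(c\gamma)-2\re\int a\,(A\gamma).
$$
Substituting~\eqref{eq:fiber} and~\eqref{eq:leaf} completes the two squares.
\end{proof}

We use the identity through the following consequence.

\begin{lem}\label{lem:vanishing}
Suppose that $\Ric\geq0$. Let $a,\gamma$ be smooth functions of spin $-1$ such that
\begin{equation}\label{eq:hyp}
Va=\overline{(E+b)\gamma}
\qquad\text{and}\qquad
\int(Ea)(V\gamma)=0 .
\end{equation}
Then
$$
a=\overline{A\gamma},\qquad \bar E\gamma=0,\qquad Ea=\overline{r\gamma},\qquad A\,V\gamma=0 .
$$
\end{lem}

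\begin{proof}
Each term on the right-hand side of~\eqref{eq:energy} vanishes. So $\bar a=A\gamma$, $V\bar a=c\gamma$ and $\bar E\gamma=0$. Applying $\bar E$ to the first equation and using $\bar EA=r$, we get $\bar E\bar a=r\gamma$. Applying $V$ instead, we get $V\bar a=c\gamma+A\,V\gamma$, whence $A\,V\gamma=0$.
\end{proof}

\subsection{The kernel}

\begin{prop}\label{prop:injective}
Let $g\in\cZ$ be even with $\Ric\geq0$. If $f\in C^\infty(\Sph^3)$ is even and $\cF_g(f)=0$, then $f=0$.
\end{prop}

\begin{proof}
We may take $f$ real. As $f$ has integral zero on every leaf, there is a unique real $v\in C^\infty(U)$, with integral zero on every leaf, such that
$$
E\bar Ev=f .
$$
By Proposition~\ref{prop:antipodal} and uniqueness, $v\circ T=v$. The same proposition shows that $D\cdot Xv$ changes sign under $T$, and hence has integral zero on every leaf. So there is $w\in C^\infty(U)$ with $E\bar Ew=D\cdot Xv$. Define
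$$
a=\bar Ev,\qquad \gamma=\bar Vv-D^{-1}\bar Ew .
$$
Both functions have spin $-1$. Since $b=E\log D$, we have $(E+b)(D^{-1}u)=D^{-1}Eu$ for every $u$. Together with item $ii)$ of Lemma~\ref{lem:structure}, this gives
$$
(E+b)\gamma=(\bar VEv+Xv)-Xv=\overline{Va}.
$$
Moreover, $Ea=f$ is constant on each $U_x$, so
$$
\int(Ea)(V\gamma)=-\int(Vf)\,\gamma=0 .
$$
Thus~\eqref{eq:hyp} holds, and Lemma~\ref{lem:vanishing} gives
$$
f(x)=\overline{\Ric(m,\nu)\,\gamma}
$$
at every frame over $x$. Choose a frame in which $\nu$ is an eigenvector of the Ricci tensor. Then $\Ric(m,\nu)=0$, and so $f(x)=0$.
\end{proof}

\subsection{The range}

By~\eqref{eq:D}, the formal adjoint of $\cF_g$ is, up to a constant factor,
$$
\cF_g^*:C^\infty(\RP^3)\longrightarrow C^\infty(\Sph^3),
\qquad
\cF_g^*(\varphi)(x)=\int_{U_x}\frac{\varphi}{D}\,d\nu .
$$
We treat it by exchanging the roles of the two fibrations. The involution $\iota$ takes the place of $T$, so the metric need not be even.

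\begin{prop}\label{prop:adjoint}
If $g\in\cZ$ has $\Ric\geq0$, then $\cF_g^*$ is injective.
\end{prop}

\begin{proof}
Let $\varphi$ be real with $\cF_g^*(\varphi)=0$, and put $\psi=\varphi/D$. Then $\psi\circ\iota=\psi$, and $(E+b)\psi=D^{-1}E\varphi=0$. As $\psi$ has integral zero on every $U_x$, there is a real $v\in C^\infty(U)$ with
$$
V\bar Vv=\psi,\qquad v\circ\iota=v .
$$
The function $Xv$ changes sign under $\iota$, so there is $w\in C^\infty(U)$ with $V\bar Vw=Xv$. Define
$$
\gamma=\bar Vv,\qquad a=\bar Ev+\bar Vw .
$$
By items $ii)$ and $iii)$ of Lemma~\ref{lem:structure},
$$
\overline{(E+b)\gamma}=V\bar Ev+Xv=Va,
\qquad
\int(Ea)(V\gamma)=-\int a\,(E+b)\psi=0 .
$$
Lemma~\ref{lem:vanishing} now gives $a=\overline{A\gamma}$, $\bar E\gamma=0$ and $A\psi=0$.

The set $O=\{\psi\neq0\}$ is open and is a union of leaves. Over $O$ we have $A=0$, hence $b=0$ and $a=0$, and therefore $E\gamma=\overline{Va}=0$. On each leaf in $O$, the function $\gamma$ is thus the component $g(Y,\bar m)$ of a parallel tangent field $Y$. A two-sphere has no nonzero parallel field, so $\gamma=0$ over $O$. Then $\psi=V\gamma=0$ on $O$, which means that $O$ is empty.
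\end{proof}

To pass from the adjoint to the range, we recall a theorem of Guillemin and Sternberg~\cite[Chapter~VI]{GS}; see also~\cite{Gui85}. Let $M,M'$ be closed connected manifolds of the same dimension, and let $I\subset M\times M'$ be a closed hypersurface on which both projections are submersions. Let $R:C^\infty(M')\to C^\infty(M)$ be the transform defined by $I$ and smooth positive densities. \emph{If the projection $N^*I\setminus0\to T^*M\setminus0$ is a diffeomorphism, then $R^*R$ is an elliptic pseudodifferential operator on $M'$.}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Consider
$$
I=\{(x,\sigma)\in\Sph^3\times\RP^3:x\in\Sigma_\sigma\}.
$$
The map $(x,\sigma)\mapsto T_x\Sigma_\sigma$ is a diffeomorphism from $I$ onto the bundle of tangent planes of $\Sph^3$, and both projections of $I$ are submersions. The first component of a nonzero conormal of $I$ at $(x,\sigma)$ is therefore nonzero, and it annihilates $T_x\Sigma_\sigma$. It follows that $N^*I\setminus0\to T^*\Sph^3\setminus0$ is a diffeomorphism.

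Hence $\cF_g\cF_g^*$ is an elliptic and formally self-adjoint operator on $\RP^3$. Its kernel consists of smooth functions and equals that of $\cF_g^*$, which is trivial by Proposition~\ref{prop:adjoint}. So $\cF_g\cF_g^*$ is a bijection of $C^\infty(\RP^3)$, and item~(1) follows.

If $g$ is even, every $\Sigma_\sigma$ is invariant under $\tau$ by Proposition~\ref{prop:antipodal}. Thus $\cF_g$ annihilates the odd functions. Proposition~\ref{prop:injective} shows that it is injective on the even ones, which proves item~(2).
\end{proof}

\appendix

\section{The Jacobi fields of a Zoll family}\label{app}

The following lemma is the linearized form of the theorem of G\'alvez and Mira. The proof is their Hopf differential argument~\cite{GM}.

\begin{lem}\label{lem:nullity}
Let $g\in\cZ$ be a metric on $\Sph^3$. Every Jacobi field of $\Sigma_y$ equals $u_\zeta$ for a unique $\zeta\in T_y\cP$.
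\end{lem}

\begin{proof}
The Jacobi equation is $\bar EEu=-\big(|A|^2+\frac12\Ric(\nu,\nu)\big)u$, and each $u_\zeta$ solves it. By Lemma~\ref{lem:rays}, at every point of $\Sigma_y$ the one-jet of $u_\zeta$ depends bijectively on $\zeta$. So there are unique smooth functions $\alpha_1,\alpha_2,\alpha_3$ on the frame bundle of $\Sigma_y$ such that
$$
q(u)=EEu-\alpha_1Eu-\alpha_2\bar Eu-\alpha_3u
$$
vanishes for all $u=u_\zeta$.

Let $u$ be any real Jacobi field. We claim that $q=q(u)$ satisfies $\bar Eq=-\alpha_2\bar q$. To check this at a given point, subtract from $u$ the field $u_\zeta$ with the same one-jet there, which does not change $q$. At that point we then have $EEu=q$ and $\bar E\bar Eu=\bar q$. The Jacobi equation gives $\bar EEu=0$ and $\bar EEEu=E\bar EEu+K\,Eu=0$ there. The claim follows.

The function $q$ has spin two, so it represents a quadratic differential $q_0\,dz^2$ with $|\partial_{\bar z}q_0|\leq C|q_0|$ locally. By the similarity principle, either $q$ vanishes identically or its zeros are isolated and of positive index. The second case is impossible, because the bundle of quadratic differentials of a sphere has degree $-4$. Hence $q=0$.

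The Hessian of $u$ is therefore a linear function of $u$ and $du$, with coefficients independent of $u$. By uniqueness for linear ordinary differential equations, $u$ is determined by its one-jet at one point.
\end{proof}

\end{document}
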